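\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Int}{\operatorname{int}}

\title{Foliating sums of fibered knots with explicit one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delman and Roberts proved that, on the exterior of a connected sum of two nontrivial fibered knots, each nontrivial slope is strongly realized by a co-oriented taut foliation whose unique minimal set misses the boundary. We give a short proof of the full statement. One formula shears the fibration of each summand into a foliation with exactly two closed boundary leaves, both of them meridians. The two foliations glue together, and after one meridian is drilled out a second formula produces all the slopes. The proof uses no branched surfaces and treats all monodromies alike.
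\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture \cite{BGW,Juh} predicts that a closed, oriented, irreducible 3-manifold carries a co-oriented taut foliation exactly when it is not an L-space. No nontrivial surgery on a composite knot is an L-space \cite{Krc}, so all such surgeries ought to carry these foliations. For sums of fibered knots, Delman and Roberts \cite{DR} confirmed this in a strong form, which we reprove here by elementary means.

For a knot $\kappa\subset S^3$, write $X_\kappa=S^3\setminus\Int N(\kappa)$. A \emph{slope} on a torus $T$ is a line in $H_1(T;\R)$, rational or not. On $\partial X_\kappa$, the slopes other than the meridian are called \emph{nontrivial}.

\begin{definition}[\cite{DR}]
A slope on a boundary torus is \emph{strongly realized} by a foliation if the foliation is transverse to the torus and induces there, up to isotopy, the linear foliation of that slope. If co-oriented taut foliations of $X_\kappa$ strongly realize all nontrivial slopes, then $\kappa$ is \emph{persistently foliar}.
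\end{definition}

\noindent\textbf{Theorem~\ref{main}} (Delman--Roberts)\textbf{.}
\emph{Let $\kappa$ be the connected sum of two nontrivial fibered knots in $S^3$. For each nontrivial slope, $X_\kappa$ has a co-oriented taut foliation that strongly realizes the slope and has exactly one minimal set, and this set misses $\partial X_\kappa$. In particular, $\kappa$ is persistently foliar.}

\medskip

The proof has two ingredients. The first is a general way to obtain all slopes but one.

\medskip
\noindent\textbf{Proposition~\ref{drill}} (in brief)\textbf{.}
\emph{Let $c$ be a homologically nontrivial simple closed curve in a leaf $L$ of a co-oriented foliation, and suppose that all leaves accumulate on $L$ from the positive side. Then the exterior of $c$ has foliations as in the theorem, for every slope except the framing given by $L$.}
\medskip

Now $X_\kappa$ is obtained by gluing the exteriors of the summands along their entire boundaries, meridian to meridian, and drilling out one meridian of the gluing torus. The second ingredient puts that meridian in a leaf.

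\medskip
\noindent\textbf{Proposition~\ref{summand}} (in brief)\textbf{.}
\emph{The exterior of a nontrivial fibered knot has a smooth foliation whose boundary consists of one attracting meridian, one repelling meridian, and leaves spiraling from one to the other.}
\medskip

This foliation is the kernel of the form $dt-\sum_j\epsilon(t-j)\eta_j$, where $dt$ defines the fibration, $\epsilon$ is a bump function, and the $\eta_j$ are dual to a sequence of arcs in the fiber.

Let us compare this with the earlier arguments. The proof in \cite{DR} assembles a branched surface from several local models and identifies its complementary sutured manifolds. It then splits the branched surface using results of Roberts \cite{R1,R2} and invokes Li's theorem on laminar branched surfaces \cite{Li}. Monodromies that are neither right- nor left-veering are handled separately. Boyer, Gordon and Hu \cite{BGH2} later recovered Corollary~\ref{surgery}, the consequence for closed surgered manifolds, from their gluing theorem and their theorem that the meridian of a fibered knot is foliation-detected \cite{BGH1}. The latter is proved by adapting Li's argument. We use none of these results. Our only inputs are textbook facts about surfaces and the general facts about foliations recalled in Section~\ref{prelim}, of which the main one is that a leaf can be thickened.

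Fiberedness enters only through Proposition~\ref{summand}. A positive answer to the following question, which refines the meridional detection conjecture of \cite{BGH1,BGH2}, would therefore settle the conjecture of \cite{DR} that all composite knots are persistently foliar.

\begin{question}
Does Proposition~\ref{summand} hold for every nontrivial knot?
\end{question}

\section{Acknowledgements}

Several ideas below are borrowed. Altering a fibration along a sequence of successively disjoint arcs with monotone endpoints is due to Roberts \cite{R1,R2}, and the form \eqref{omega} can be viewed as a smooth counterpart of her branched surfaces. Such sequences are also what produces meridians in \cite{DR}. Lemma~\ref{chain} is a variant of a lemma of Honda, Kazez and Mati\'c \cite[Lemma~5.2]{HKM}, and its inductive step is the usual surgery of arcs (compare \cite{Hat}). The plan of finding a meridian in a leaf of each summand and then gluing is that of \cite{BGH1,BGH2}. Proposition~\ref{drill} expresses in a formula Gabai's thickening and ``stack of chairs'' operations \cite{Gab}, a version of which also ends the proof in \cite{DR}.

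What this paper adds is the direct construction of the foliations, together with an exact computation of their boundary behavior. That computation is what makes a gluing theorem unnecessary.

\section{Preliminary definitions}\label{prelim}

\subsection{Monodromy and meridians}\label{monodromy}

Let $X$ be the exterior of a nontrivial fibered knot. It is the quotient of $F\times\R$ by $(z,t)\mapsto(\phi(z),t+1)$. Here $F$ is a compact orientable surface of positive genus with connected boundary, $\phi$ is a diffeomorphism fixing $\partial F$ pointwise, and the lines $\{z\}\times\R$ with $z\in\partial F$ cover meridians. Since $\Z\cong H_1(X)\cong\Z\oplus\operatorname{coker}(\phi_*-1)$, the map $\phi$ acts nontrivially on $H_1(F)\cong H_1(F,\partial F)$. Consequently,
\begin{equation}\label{moved}
\text{some essential oriented arc $\alpha$ is not isotopic to $\phi(\alpha)$.}
\end{equation}
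Arcs are always properly embedded, and isotopies may move $\partial F$.

Identify $\partial F$ with $\R/\Z$. An isotopy from $\phi$ to a diffeomorphism $\psi$ lifts, on the boundary, to an isotopy of $\R$ from the identity to a lift $\tilde\psi$ of $\psi|_{\partial F}$. The isotopy identifies $X$ with the mapping torus of $\psi$, and the meridian with the deck transformation $(s,t)\mapsto(\tilde\psi(s),t+1)$ of the universal cover of $\partial X$. In particular, if $\tilde\psi(s)=s$, then $\{s\}\times\R$ covers a meridian.

\subsection{Foliations}

Foliations have codimension one, are transverse to the boundary, and are only assumed to be $C^0$ unless called smooth. A \emph{minimal set} is a minimal nonempty closed union of leaves. A foliation is \emph{taut} if each leaf meets a closed transversal. In a co-oriented foliation of a compact manifold, a noncompact leaf returns to some chart and therefore meets a closed transversal. As in \cite{DR}, we obtain tautness by showing that no leaf is compact; the other usual versions of tautness then hold after an isotopy \cite{KR2}.

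A foliation of a closed 3-manifold can be isotoped to have smooth leaves and a continuous tangent plane field \cite{Cal}. If it is co-oriented, it then has a smooth, positively transverse flow $\Phi$. In this setting any leaf can be thickened.

\begin{thm}[Denjoy blow-up; {\cite[Theorem~7]{Dip}, \cite[Section~7]{KR1}}]\label{denjoy}
Let $L$ be a leaf of such a foliation $\F$ of a closed oriented 3-manifold $W$. There are a foliation $\F'$ transverse to $\Phi$, a continuous injection $e\colon L\times[-\infty,\infty]\to W$, and a map $\pi\colon W\to W$ with the following properties.
\begin{enumerate}
\item Each $e(L\times\{y\})$ is a leaf of $\F'$, each $e(\{z\}\times[-\infty,\infty])$ is a positively oriented flow segment, and $e$ embeds $L\times\R$ as an open set.
\item The map $\pi$ collapses each of these segments to the corresponding point $z$, is injective elsewhere, and takes leaves of $\F'$ onto leaves of $\F$. It is the limit of an isotopy along flow lines that starts at the identity.
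\end{enumerate}
\end{thm}

Let $\mathcal S$ be the foliation of $(\R/\Z)^2$ defined by $ds=\sin(2\pi s)\,d\theta$. Its closed leaves are $s=0$ and $s=\frac12$, and every other leaf spirals onto both.

\begin{lemma}\label{model}
Suppose a smooth oriented foliation of a torus has exactly two closed leaves, that these are homologous as oriented curves, and that one is attracting and the other repelling. Then it is homeomorphic to $\mathcal S$.
\end{lemma}

\begin{proof}
A foliated annulus whose only closed leaves are its boundary circles is either a Reeb annulus or a suspension \cite[Chapter~I, \S4]{HH}. The boundary leaves of a Reeb annulus are oppositely oriented, so both annuli here are suspensions. The foliation is thus the suspension of a circle homeomorphism with just two fixed points, one attracting and one repelling. Any two such homeomorphisms are conjugate.
\end{proof}

\section{Drilling a curve out of a leaf realizes all slopes but one}

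A leaf \emph{accumulates on $L$ from the positive side} if it meets a positive transversal issuing from a point $z\in L$ in points other than $z$ arbitrarily close to $z$. By holonomy, this does not depend on the choice of $z$ or of the transversal.

\begin{prop}\label{drill}
Let $\F$ be a co-oriented foliation of a closed oriented 3-manifold $W$, and let $c$ be a simple closed curve in a leaf $L$. Assume that
\begin{itemize}
\item[(a)] $[c]\neq0$ in $H_1(L;\R)$, and
\item[(b)] every leaf, including $L$, accumulates on $L$ from the positive side.
\end{itemize}
Then each slope on $\partial N(c)$, other than the framing given by $L$, is strongly realized by a co-oriented taut foliation of $W\setminus\Int N(c)$ with exactly one minimal set, and this set misses $\partial N(c)$.
\end{prop}

\begin{proof}
After an isotopy, the leaves and $c$ are smooth. Blow up $L$, identify $L\times\R$ with its image under $e$, and set
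\[
\Lambda=W\setminus(L\times\R),\qquad L_+=e(L\times\{+\infty\})\subset\Lambda .
\]
Let $C=c\times[-2,2]$ be a collar of $c$ in $L$, with coordinates $\theta\in\R/\Z$ and $x$, and let $y$ be the coordinate on $\R$. Let $D$ be the unit disk in the $(x,y)$-plane. The annulus $C\times\{0\}$ is isotopic to $C$ along flow lines. So we may take $N=c\times D$ for $N(c)$, and the framing given by $L$ is the $\theta$-direction.

\smallskip\noindent\emph{The foliation.}
By (a), there is a closed 1-form $\eta$ on $L$ equal to $d\theta$ on $C$. Choose a bump function $\rho$ of integral $1$ supported in $(-\frac12,\frac12)$. On $(L\times\R)\setminus\Int N$, let $\xi$ equal $\rho(x)\,dx$ at points of $C\times(0,\infty)$, and $0$ elsewhere. This form is smooth and closed, because the set where it would jump lies inside $N$. For $r\in\R$, put
\[
\omega_r=dy+\eta+r\,\xi .
\]
Then $\omega_r$ is closed and $\omega_r(\partial_y)=1$. Let $\F_r$ consist of the leaves of $\ker\omega_r$ together with the leaves of $\F'$ in $\Lambda$.

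We check that $\F_r$ is a foliation near a point of $\Lambda$. Take a chart $\Delta\times[0,1]$ for $\F'$ about this point that misses $N$ and whose vertical lines are flow segments. On each component of the complement of $\Lambda$ in the chart, $\omega_r=d(y+v)$ for some function $v$ on the disk $\Delta$. After its top and bottom are trimmed, the chart is therefore filled by disjoint graphs of continuous functions on $\Delta$, each lying in a leaf of $\F_r$. Any such family of graphs is a topological product. The flow co-orients $\F_r$.

\smallskip\noindent\emph{The slope.}
On $\partial N$ we have $\omega_r(\partial_\theta)=1$, so $\F_r$ is transverse to $\partial N$. In a suitably oriented coordinate $\sigma\in\R/\Z$ on $\partial D$, the restriction of $\omega_r$ is $d\theta+m(\sigma)\,d\sigma$, where $\int_0^1m=r$. The substitution $\theta'=\theta+\int_0^\sigma(m-r)$ is isotopic to the identity and turns this form into $d\theta'+r\,d\sigma$. As $r$ ranges over $\R$, we obtain the linear foliation of every slope except the $\theta$-direction.

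\smallskip\noindent\emph{The minimal set.}
We claim that the closure of every leaf of $\F_r$ meets $L_+$, and hence contains it. First let $L'$ be a leaf in $\Lambda$, and fix $z\in L$. By (b), points of $\pi(L')$ converge to $z$ along the forward flow segment from $z$. Since $\pi$ is monotone on flow lines, their preimages in $L'$ converge to $e(z,+\infty)$.

Next take a leaf of $\ker\omega_r$. Paths in $L\setminus\Int C$ lift to leaves, by solving $\omega_r=0$ for $y$, so our leaf meets $C\times\R$. Paths in the connected surface $([-2,2]\times\R)\setminus\Int D$ also lift to leaves, by solving for $\theta$. So the leaf contains points of $C\times\R$ with $y\to+\infty$. As $C$ is compact, these accumulate on $L_+$.

By the claim, $\overline{L_+}$ is the only minimal set. It lies in $\Lambda$, so it misses $N$. Finally, (b) shows that $L_+\cong L$ is noncompact, and the claim then shows that no leaf is compact. Thus $\F_r$ is taut.
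\end{proof}

\section{Monotone sequences of arcs}\label{arcs}

Let $F$ and $\phi$ be as in Section~\ref{monodromy}. Realize $F$ as a complete hyperbolic surface of finite area with a small neighborhood of its one cusp removed. Work in the upper half-plane, with $\partial F=\R/\Z$ the quotient of a high horizontal line by the unit translation.

A \emph{geodesic arc} is a simple geodesic with both ends in the cusp. A nonvertical lift of it misses its own unit translate and so has height at most $\frac12$. Hence a geodesic arc meets $F$ in a single arc, with which we identify it. We use three standard facts: every essential arc is isotopic to a unique geodesic arc; geodesic arcs minimize crossings in their isotopy classes; and disjoint geodesic arcs extend to an ideal triangulation (see \cite[Section~1.2]{FM} and \cite{Hat}).

Let $\ell_x$ be the vertical line oriented from $\infty$ down to $x\in\R$. Let $E$ be the set of $x$ for which $\ell_x$ covers a geodesic arc, and call this oriented arc $\alpha(x)$. Its initial point is $x$ mod $1$.

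\begin{definition}
For $x<y$ in $E$, write $x\to y$ if $\alpha(x)$ and $\alpha(y)$ are disjoint and neither has its terminal point in the image of $[x,y]$ in $\partial F$.
\end{definition}

\begin{lemma}\label{chain}
Any $x<y$ in $E$ are joined by a finite chain $x\to\cdots\to y$.
\end{lemma}

\begin{proof}
We induct on the number $d$ of transverse crossings of $\alpha(x)$ and $\alpha(y)$.

If $d=0$, take an ideal triangulation having both arcs as edges. Finitely many vertical lifts of edges lie between $\ell_x$ and $\ell_y$. Two neighboring ones, $\ell_u$ and $\ell_v$ with $u<v$, are sides of one triangle. They cover different edges, since a self-folded triangle would require a second puncture. No edge has an endpoint in $(u,v)$, so $u\to v$.

If $d>0$, descend $\ell_y$ to the first point $z$ where it meets a lift of $\alpha(x)$. This lift is a semicircle; let $u<y$ be its left endpoint. It does not cross $\ell_x$, so $x\le u$. Consider the path that descends $\ell_y$ to $z$ and then follows the semicircle to $u$. By the choice of $z$ it projects to an embedded arc, so $u\in E$. Push this arc slightly toward the inside of its corner. It becomes disjoint from $\alpha(x)$, and it crosses $\alpha(y)$ at most $d-1$ times. Hence $\alpha(u)$ does not cross $\alpha(x)$ and crosses $\alpha(y)$ fewer than $d$ times. In particular $u\ne x$, and the inductive hypothesis applies to $x<u$ and to $u<y$.
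\end{proof}

\begin{prop}\label{sequence}
There are an identification $\partial F=\R/\Z$, an isotopy from $\phi$ to a diffeomorphism $\psi$ with $\tilde\psi(0)=0$ and $\tilde\psi(\frac12)=\frac12$, and arcs $\alpha_0,\dots,\alpha_n=\psi(\alpha_0)$, where $\alpha_j$ runs from $p_j\in(0,\frac12)$ to $q_j\in(\frac12,1)$, such that
\begin{enumerate}
\item $\alpha_j\cap\alpha_{j+1}=\emptyset$ and $p_j<p_{j+1}$ for all $0\le j<n$, and
\item $q_k<q_{k+1}$ for at least one $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a geodesic arc $\alpha(x)$ as in \eqref{moved}, and isotope $\phi$ to a map $\psi$ carrying it to a geodesic arc. That arc is $\alpha(y)$, where $y=\tilde\psi(x)\ne x$. After reflecting the half-plane if necessary, $x<y$. Lemma~\ref{chain} gives a chain $x=p_0\to\cdots\to p_n=y$. Set $\alpha_j=\alpha(p_j)$, and lift its terminal point to $q_j\in(p_j,p_j+1)$. The relation $p_j\to p_{j+1}$ implies that both $q_j$ and $q_{j+1}$ lie in $(p_{j+1},p_j+1)$.

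We now forget the metric and move the endpoints into place. Reparametrize $\partial F$ so that $p_0\in(0,\frac12)$ and $q_0\in(\frac12,1)$. For $j=0,\dots,n-1$ in turn, choose an isotopy of $F$, supported away from $\alpha_j$, that slides $p_{j+1}$ close to $p_j$ and $q_{j+1}$ close to $q_j$. Apply it to $\alpha_{j+1},\dots,\alpha_n$, and postcompose $\psi$ with it. At the end, all endpoints lie in the required intervals, and still $\tilde\psi(p_0)=p_n$ and $\tilde\psi(q_0)=q_n$. One more isotopy, supported away from $\alpha_n$, therefore makes $\tilde\psi$ fix $0$ and $\frac12$. This gives everything except (2).

If (2) fails, then $p_0<p_1<q_1<q_0$. Cut $F$ along $\alpha_0\cup\alpha_1$, and let $\Sigma$ be the piece containing the boundary circle
\[
[p_0,p_1]\cup\alpha_1\cup[q_1,q_0]\cup\alpha_0 .
\]
If $\Sigma$ has a second boundary circle, then it contains a point $q$ of $(\frac12,q_1)$ or of $(q_0,1)$. In that case, insert between $\alpha_0$ and $\alpha_1$ an arc in $\Sigma$ from a point of $(p_0,p_1)$ to $q$. Otherwise $\Sigma$ has positive genus, because $\alpha_0$ and $\alpha_1$ are not isotopic. It then contains disjoint arcs from $p$ to $q$ and from $p'$ to $q'$, where $p_0<p<p'<p_1$ and $q_1<q<q'<q_0$. Insert these two, in this order. In either case the longer sequence satisfies (1) and (2).
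\end{proof}

\section{Every nontrivial slope on a sum of two fibered knots is strongly realized}

\begin{thm}[{\cite[Theorem~6.1]{DR}}]\label{main}
Let $\kappa$ be the connected sum of two nontrivial fibered knots $\kappa_1,\kappa_2\subset S^3$. For each nontrivial slope, $X_\kappa$ has a co-oriented taut foliation that strongly realizes the slope and has exactly one minimal set, and this set misses $\partial X_\kappa$. In particular, $\kappa$ is persistently foliar.
\end{thm}

For a rational slope, we may attach meridian disks of the surgery solid torus to the leaves.

\begin{cor}\label{surgery}
Each nontrivial Dehn surgery on such a knot carries a co-oriented taut foliation. \qed
\end{cor}

The theorem rests on the following statement about a single summand.

\begin{prop}\label{summand}
The exterior $X$ of a nontrivial fibered knot has a smooth co-oriented foliation $\F$, transverse to $\partial X$, such that
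\begin{enumerate}
\item $\F|_{\partial X}$ is homeomorphic to $\mathcal S$, and its two closed leaves are meridians;
\item one of the two open annuli between these meridians meets every leaf of $\F$.
\end{enumerate}
\end{prop}

We define $\F$ in Section~\ref{form}, verify (1) and (2) in Section~\ref{boundary}, and deduce the theorem in Section~\ref{glue}.

\subsection{The form $\omega$}\label{form}

Take the data of Proposition~\ref{sequence}, and write $P=[0,\frac12]$ and $Q=[\frac12,1]$. Extend the sequence to all $j\in\Z$ by $\alpha_{j+n}=\psi(\alpha_j)$. Since $\psi$ preserves $P$ and $Q$ with their orientations, condition (1) of that proposition holds for all $j$.

Thicken each $\alpha_j$ to a thin band $B_j$, with one end in $\Int P$ and the other in $\Int Q$, so that $B_j\cap B_{j+1}=\emptyset$. Let $\eta_j$ be a closed 1-form supported in $B_j$, pulled back from a bump form on the interval transverse to $\alpha_j$. Normalize it so that $\int_P\eta_j=1$; by Stokes' theorem, $\int_Q\eta_j=-1$. Make these choices so that $B_{j+n}=\psi(B_j)$ and $\psi^*\eta_{j+n}=\eta_j$.

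Let $\epsilon(t)=4e^{-1/(1-t^2)}$ for $|t|<1$, and $\epsilon(t)=0$ otherwise. This function is smooth, even, strictly decreasing on $[0,1]$, and greater than $1$ on $[-\frac12,\frac12]$. After rescaling $t$, we may view $X$ as the quotient of $F\times\R$ by $\tau(z,t)=(\psi(z),t+n)$. Define
\begin{equation}\label{omega}
\omega=dt-\sum_{j\in\Z}\epsilon(t-j)\,\eta_j .
\end{equation}
This form is $\tau$-invariant, and $\omega(\partial_t)=1$. Call $B_j$ \emph{active} at height $t$ if $|t-j|<1$. Distinct bands active at the same height are consecutive, hence disjoint, and so
\[
\omega\wedge d\omega=\sum_{i,j}\epsilon(t-i)\,\epsilon'(t-j)\;\eta_i\wedge dt\wedge\eta_j=0 .
\]
Thus $\ker\omega$ defines a smooth co-oriented foliation $\F$ of $X$. It is transverse to $\partial X$ because $\partial_t$ is tangent to $\partial X$.

\subsection{The boundary foliation has exactly two closed leaves}\label{boundary}

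\begin{proof}[Proof of Proposition~\ref{summand}]
In the coordinates $(s,t)$ on $\partial F\times\R$, the boundary leaves are locally graphs over $s$. Orient them by increasing $s$. They are horizontal except where they cross an end of an active band. Let $h\colon\R\to\R$ be the time-one map of the vector field $\epsilon(t)\,\partial_t$. Crossing an active band $B_j$ changes $t-j$ by the map $h$ at the end in $P$, and by $h^{-1}$ at the end in $Q$.

\smallskip\noindent\emph{Two closed leaves.}
The ends $B_j\cap P$ are disjoint and occur along $P$ in the order of their indices. Let $s_j$ be the right endpoint of $B_j\cap P$. The leaf through $(s_{j-1},\,j-1+u)$ goes on to
\[
(s_j,\;j+g(u)),\qquad\text{where } g(u)=h(u-1).
\]
Since $h$ preserves $(-1,1)$ and is the identity elsewhere, $g(u)<u$ for $u\notin(0,1)$. For $u\in(0,1)$, the sign of $g(u)-u$ is that of $1-\Theta(u)$, where
\[
\Theta(u)=\int_{u-1}^{u}\frac{dt}{\epsilon(t)}
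\]
is the time needed to flow from $u-1$ to $u$. We have $\Theta'(u)=1/\epsilon(u)-1/\epsilon(1-u)$, so $\Theta$ strictly decreases on $(0,\frac12]$ and strictly increases on $[\frac12,1)$. It tends to $\infty$ at both ends, and $\Theta(\frac12)<1$. Hence $g$ has exactly two fixed points $a<b$, with $a$ repelling and $b$ attracting.

As $\tau(s_0,u)=(s_n,n+u)$, the leaves through $(s_0,a)$ and $(s_0,b)$ are $\tau$-invariant staircases in $\Int P\times\R$. They cover two coherently oriented meridians. Their holonomy is $g^n$, so one is repelling and the other attracting.

\smallskip\noindent\emph{No other closed leaves.}
Any further closed leaf is essential and disjoint from these two, so it is also a meridian. It cannot meet the meridians $s=0$ and $s=\frac12$, since all its crossings with either one would have the same sign. It therefore lifts to a $\tau$-invariant leaf $\gamma$ in $P\times\R$ or in $Q\times\R$, and $\gamma$ attains every height.

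Suppose $\gamma\subset P\times\R$. Not being horizontal, $\gamma$ meets some band, and by invariance it passes through a point $(s_0,u)$. Invariance also gives $g^n(u)=u$. Since $g$ is increasing, $u$ is $a$ or $b$, and $\gamma$ is not new.

To exclude $Q\times\R$, choose $k$ with $q_k<q_{k+1}$ and follow the leaf from $(\frac12,k+1)$. At this height only $B_{k+1}$ is active, so the leaf runs horizontally to $B_{k+1}$. It leaves that band at the height $k+1+h^{-1}(0)\in(k,k+1)$. The bands active there are $B_k$ and $B_{k+1}$, and both are now behind it, so it runs horizontally to $s=1$. This leaf segment separates the top of $Q\times\R$ from the bottom, and $\gamma$ cannot cross it. Lemma~\ref{model} now gives (1).

\smallskip\noindent\emph{Every leaf of $\F$ meets $Q\times\R$.}
At a fixed height $t$, the surface $F\times\{t\}$ is tangent to $\F$ outside the active bands. Inside an active band $B_j$, the arcs parallel to $\alpha_j$ are tangent to $\F$. From any point we can therefore travel within a leaf, at constant height, first to an active band and then along it to $Q$. The image of $Q\times\R$ in $\partial X$ is connected and misses both closed leaves. This proves (2).
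\end{proof}

\subsection{The foliations of the two summands glue together}\label{glue}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\F_i$ be the foliation of $X_i=X_{\kappa_i}$ given by Proposition~\ref{summand}. The model $\mathcal S$ has the symmetries
\[
(s,\theta)\mapsto(-s,\theta)\qquad\text{and}\qquad(s,\theta)\mapsto(s+\tfrac12,-\theta).
\]
Both reverse the orientation of the torus, and only the second reverses the direction of the closed leaves. So there is an orientation-reversing homeomorphism $\partial X_1\to\partial X_2$ that matches both the boundary foliations and the oriented meridians. Use it to form the closed oriented manifold $W=X_1\cup_T X_2$. Each $\F_i$ is a product on a collar of $T$, so the two fit together to form a foliation $\F$ of $W$. It is co-orientable because $T$ is connected.

Let $c\subset T$ be one of the two closed leaves, and let $L$ be the leaf of $\F$ containing it. Removing $\Int N(c)$ from $W$ leaves copies of $X_1$ and $X_2$ glued along the meridional annulus $A=T\setminus\Int N(c)$, by an orientation-reversing map that matches oriented meridians. This manifold is $X_\kappa$, and $\partial A$ consists of meridians of $\kappa$. Since $L$ is transverse to $T$, the surfaces $L$ and $T$ give the same framing of $c$. So the slope excluded in Proposition~\ref{drill} is exactly the meridian of $\kappa$. It remains to check the two hypotheses of that proposition.

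(a) If $[c]=0$ in $H_1(L;\R)$, then $c$ bounds a compact subsurface of $L$. For $i=1$ or $i=2$, this subsurface contains the leaf of $\F_i$ through $c$ as a closed subset. That is impossible, because by Proposition~\ref{summand}(2) every leaf of $\F_i$ has a noncompact boundary component.

(b) Every leaf of $\F$ meets $T$, and so contains a leaf of $\F_1$. It therefore meets the open annulus of Proposition~\ref{summand}(2) for $\F_1$, and inside that annulus it spirals onto $c$. Co-orient $\F$ so that this annulus lies on the positive side of $c$. Then every leaf accumulates on $L$ from the positive side.
\end{proof}

\section{The same construction when the ambient manifold is not $S^3$}

\begin{thm}
For $i=1,2$, let the knot $\kappa_i$ be the binding of an open book on a closed oriented 3-manifold $Y_i$, with monodromy not isotopic to the identity rel boundary. Then the conclusion of Theorem~\ref{main} holds for $\kappa_1\#\kappa_2\subset Y_1\#Y_2$.
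\end{thm}

\begin{proof}
The pages have positive genus, since the monodromies are nontrivial. The ambient manifold was used only to obtain \eqref{moved}, and \eqref{moved} was used only to arrange $\tilde\psi(x)\ne x$ in Proposition~\ref{sequence}. If \eqref{moved} fails, then $\phi$ is freely isotopic to the identity, by the Alexander method \cite[Section~2.3]{FM}, and so it is a nonzero power of the boundary Dehn twist. Taking $\psi$ to be the identity makes $\tilde\psi$ a nonzero integer translation. Then $\tilde\psi(x)\neq x$ for every $x\in E$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
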